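\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Bu}{\bm u}
\newcommand{\Bv}{\bm v}
\newcommand{\Bn}{\bm n}
\newcommand{\Br}{\bm r}
\newcommand{\BU}{\bm U}
\newcommand{\Bt}{\bm\tau}
\newcommand{\ut}{\bm u_{\mathrm{tan}}}

\begin{document}
\title{A short proof of the sharp Korn inequality for thin elliptic shells with flat points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harutyunyan [arXiv:2104.11853] found that the optimal constant in Korn's first inequality for a clamped elliptic shell of thickness $h$ is of order $h^{-3/2}$ when both principal curvatures vanish quadratically at finitely many points. We give a short proof. In covariant components, a pointwise inequality for $2\times2$ determinants reduces the shell to a flat plate, and the plate is handled by rescaling Korn's inequality on a cube. The proof uses neither the Korn interpolation inequality nor Carleman estimates. It also removes three hypotheses: that the coordinates are principal, that the shell is short, and that the ratio of the curvatures is Lipschitz. The Korn--Poincar\'e inequality and a quantitative localization estimate come out of the same argument.
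\end{abstract}

\section{Introduction}
\label{sec:1}

Consider a bounded surface $S\subset\R^3$ with unit normal $\Bn$, and the shell
$$\Omega^h=\{x+t\Bn(x)\ :\ x\in S,\ |t|<h/2\}$$
of small thickness $h$ built on it. Displacements $\Bu$ that vanish on the lateral face of the shell obey Korn's first inequality
\begin{equation}
\label{1.1}
\|\nabla\Bu\|_{L^2(\Omega^h)}^2\le C_1(h)\|e(\Bu)\|_{L^2(\Omega^h)}^2,\qquad e(\Bu)=\tfrac12(\nabla\Bu+\nabla\Bu^T).
\end{equation}
The growth of the best constant $C_1(h)$ as $h\to0$ enters the buckling theory of Grabovsky and Truskinovsky \cite{GT}, and it depends on the curvature of $S$. It is of order $h^{-1}$ for elliptic shells and $h^{-4/3}$ for hyperbolic shells \cite{H17}, and of order $h^{-3/2}$ for parabolic shells \cite{GH}. Yao \cite{Yao} treated the elliptic and parabolic cases without coordinates, and Chen and Yao \cite{CY} recently studied certain shells of mixed type. Our subject is the main theorem of Harutyunyan \cite{H21}: finitely many flat points on an elliptic shell, with quadratic growth of the principal curvatures, change $h^{-1}$ to $h^{-3/2}$.

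The only earlier proof known to us is that of \cite{H21}. It estimates the tangential displacement by Carleman-type inequalities, the Gauss equation and a shortness assumption. It then cuts out neighborhoods of the flat points, applies the Korn interpolation inequality of \cite{H18} outside them and a thin-domain Korn inequality \cite{FJM} inside, and matches the two estimates on an annulus. The interpolation inequality is a substantial theorem in its own right.

The proof below has two steps. Let $\Bv=(\BU,w)$ be the covariant components of $\Bu$, with $w$ the normal one, and let $d$ be the distance to the flat points.
\begin{itemize}
\item[(i)] Since the two curvatures are comparable, $|\nabla\BU|^2$ is bounded on each parallel surface by a multiple of $\det\nabla\BU$, up to the strain and lower order terms. Integrating gives $\|d^2w\|+\|e(\Bv)\|\le C\|e(\Bu)\|$, where $e(\Bv)$ is the strain of $\Bv$ as a displacement of a \emph{flat} plate.
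\item[(ii)] Korn's inequality on a cube, rescaled to boxes of size $\delta\times\delta\times h$, then gives $\|\nabla\Bu\|\le C(\delta/h+\delta^{-3})\|e(\Bu)\|$. One takes $\delta=h^{1/4}$.
\end{itemize}
Beyond basic facts on Sobolev spaces and surfaces, we quote only Korn's inequality on the unit cube and Trudinger's inequality on the unit square. The latter serves only to remove the shortness assumption.

The ingredients have precedents. Covariant components are standard in shell theory \cite{Ciarlet}. For strictly positive curvature, the surface estimate behind (i) is due to Ciarlet and Lods \cite{CL} and Ciarlet and Sanchez-Palencia \cite{CSP}. The determinant of the tangential gradient is integrated by parts in \cite{H17,H21}, and a pointwise inequality like ours appears, for positive curvature, in the proof of \cite[Proposition~2.3]{Yao}. The logarithmic device in Lemma~\ref{lem:4.1} is adapted from work of Kangasniemi and Onninen \cite{KO} on a Liouville theorem of Astala, Iwaniec and Martin \cite[Theorem~8.5.1]{AIM}. In (ii), the anisotropic scaling is that of plate theory \cite{CD}, and summing Korn's inequality over cells is a familiar method \cite{KV,FJM,HLp}. The Ansatz showing that $h^{-3/2}$ is optimal is that of \cite{H21}, written in covariant components.

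\section{Preliminaries}
\label{sec:2}

Let $E$ be an open subset of $Q=(0,1)^2$, with points $y=(y_1,y_2)=(\theta,z)$. The mid-surface is a single patch $S=\Br(E)$ that is $C^3$ up to the boundary: $\Br$ is a $C^3$ embedding of a neighborhood of $\bar E$. The coordinates need not be principal or orthogonal. A comma denotes a partial derivative, and $|\cdot|$ is the Euclidean norm of a vector or matrix. Fix $M$ such that
\begin{equation}
\label{2.1}
|\nabla\Br|+|\nabla^2\Br|+|\nabla\Bn|+|\nabla^2\Bn|\le M,\qquad |\Br_{,1}\times\Br_{,2}|\ge 1/M\qquad\text{on }E.
\end{equation}
The principal curvatures $\kappa_1,\kappa_2$ are the eigenvalues of the shape operator $\mathcal S$, the symmetric map of the tangent plane given by $\Bn_{,\alpha}=\mathcal S\Br_{,\alpha}$, $\alpha=1,2$. We assume that there are points $q_1,\dots,q_N\in E$, $N\ge1$, such that
\begin{equation}
\label{2.2}
\frac{d^2}{c_1}\le\kappa_1,\kappa_2\le c_1d^2\quad\text{on }E,\qquad\text{where}\quad d(y)=\min_i|y-q_i|.
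\end{equation}
As $\Br$ is bi-Lipschitz on $\bar E$, this is the quadratic growth condition \cite[(2.5)]{H21} at the flat points $\Br(q_i)$.

\begin{definition}
\label{def:2.1}
By the \emph{mid-surface parameters} we mean $M$, $c_1$ and $N$. Unless stated otherwise, the constants $C,c>0$ and those implied by $O(\cdot)$ depend on nothing else.
\end{definition}

In principal coordinates, the Gauss--Weingarten formulas bound $M$ in terms of the parameters $a,A,B,K$ of \cite{H21}.

Put $I_h=(-h/2,h/2)$ and $\Phi(y,t)=\Br(y)+t\Bn(y)$, so that $\Omega^h=\Phi(E\times I_h)$. Throughout, $h<\tilde h\le1$, where $\tilde h$ is small in terms of the mid-surface parameters and, as usual, small enough for $\Phi$ to be injective. In particular $|t\kappa_\alpha|\le1/2$. Since $\Phi_{,\alpha}=(I+t\mathcal S)\Br_{,\alpha}$ and $\Phi_{,3}=\Bn$, we have
\begin{equation}
\label{2.3}
|\nabla\Phi|+|(\nabla\Phi)^{-1}|+|\nabla^2\Phi|\le C.
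\end{equation}
We identify functions on $\Omega^h$ with functions on $E\times I_h$ through $\Phi$, and extend them by zero to $\R^2\times I_h$. The symbols $\nabla\Bu$ and $e(\Bu)$ always refer to Cartesian derivatives in $\Omega^h$. We write $\|\cdot\|_X$ for the norm of $L^2(X)$ and omit $X$ when $X=\R^2\times I_h$. By \eqref{2.3}, $\|\cdot\|$ is equivalent to the norm of $L^2(\Omega^h)$, uniformly in $h$.

We shall use two classical inequalities, both with absolute constants.

\medskip
\noindent\textbf{Korn's inequality on a cube} (see \cite{KOl}). \textit{For each $\Bv\in H^1(Q\times I_1,\R^3)$ there are a skew-symmetric matrix $W$ and a vector $\bm b$ with}
\begin{equation}
\label{2.4}
\|\Bv-(Wx+\bm b)\|_{H^1(Q\times I_1)}\le C\|e(\Bv)\|_{Q\times I_1}.
\end{equation}

\noindent\textbf{Trudinger's inequality} (\cite{Tru}, \cite[Theorem~7.15]{GilTru}). \textit{For each $\psi\in H_0^1(Q)$,}
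\begin{equation}
\label{2.5}
\int_Q\exp(\psi)\le C\exp\left(C\|\nabla\psi\|_Q^2\right).
\end{equation}
The usual form is $\int_Q\exp(c\psi^2/\|\nabla\psi\|_Q^2)\le C$. It gives \eqref{2.5} because $\psi\le c\psi^2/\|\nabla\psi\|_Q^2+\|\nabla\psi\|_Q^2/(4c)$.

\section{Main results}
\label{sec:3}

The clamped displacements form the space
$$V^h=\{\Bu\in H^1(\Omega^h,\R^3)\ :\ \Bu=0\ \text{on}\ \Phi(\partial E\times I_h)\}.$$
We use the boundary condition in the following form: the extension of $\Bu$ by zero belongs to $H^1(\R^2\times I_h,\R^3)$. For Lipschitz $E$ this is equivalent to the vanishing of the trace, and for rougher $E$ we take it as the definition.

The next two statements contain Theorems~3.1 and~3.2 of \cite{H21}. In their sharpness parts, $c$ may also depend on $\operatorname{dist}(q_1,\partial E)$.

\begin{theorem}[Korn's first inequality]
\label{th:3.1}
Let $S$ be as in Section~\ref{sec:2}. For all $h\in(0,\tilde h)$ and $\Bu\in V^h$,
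\begin{equation}
\label{3.1}
\|\nabla\Bu\|^2\le\frac{C}{h^{3/2}}\|e(\Bu)\|^2.
\end{equation}
The estimate is sharp: for each such $h$, some nonzero $\Bu\in V^h$ has $\|\nabla\Bu\|^2\ge ch^{-3/2}\|e(\Bu)\|^2$.
\end{theorem}

Write $\ut=\Bu-(\Bu\cdot\Bn)\Bn$, and set $u_\theta=\Bu\cdot\Bt_1$ and $u_z=\Bu\cdot\Bt_2$, where $\Bt_\alpha=\Br_{,\alpha}/|\Br_{,\alpha}|$.

\begin{theorem}[Korn--Poincar\'e inequality]
\label{th:3.2}
For the same $S$ and all $h\in(0,\tilde h)$ and $\Bu\in V^h$,
\begin{equation}
\label{3.2}
\|\ut\|+\|d^2\,\Bu\cdot\Bn\|\le C\|e(\Bu)\|.
\end{equation}
In particular $\|u_\theta\|,\|u_z\|\le C\|e(\Bu)\|$. These two bounds are sharp: for each such $h$, some nonzero $\Bu\in V^h$ has $\|u_\theta\|,\|u_z\|\ge c\|e(\Bu)\|$.
\end{theorem}

\begin{remark}
\label{rem:3.3}
Allowing general coordinates matters, because a regular principal chart, as assumed in \cite{H21}, cannot contain a flat point of the type \eqref{2.2}. In such a chart $\Bn_{,\theta}=\kappa_\theta\Br_{,\theta}$ and $\Bn_{,z}=\kappa_z\Br_{,z}$. Multiplying $\Bn_{,\theta z}=\Bn_{,z\theta}$ by $\Br_{,\theta}$ gives the Codazzi equation
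$$A_\theta\,\kappa_{\theta,z}=(\kappa_z-\kappa_\theta)A_{\theta,z},\qquad A_\theta=|\Br_{,\theta}|.$$
On the line $\theta=\theta_0$ through a flat point $(\theta_0,z_0)$, the right side is $O(|z-z_0|^2)$. Hence $\kappa_\theta=O(|z-z_0|^3)$ there, contrary to the lower bound in \eqref{2.2}. Our proof makes no use of this observation, and the hypotheses of Section~\ref{sec:2} do have examples. One is the graph of $|y-q_1|^4$ over $Q$, since the Hessian of this function has eigenvalues $4d^2$ and $12d^2$.
\end{remark}

\section{Proof of main results}
\label{sec:4}

We begin with two lemmas on flat domains, one for each step.

\begin{lemma}
\label{lem:4.1}
Suppose that $\BU\in H_0^1(Q,\R^2)$ and $g\in L^2(Q)$ satisfy
\begin{equation}
\label{4.1}
|\nabla\BU|^2\le k\det\nabla\BU+m(|\BU|^2+g^2)\quad\text{a.e. in }Q,
\end{equation}
with constants $k,m>0$. Then $\|\BU\|_Q+\|\nabla\BU\|_Q\le C(m)\|g\|_Q$.
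\end{lemma}

\begin{proof}
For every bounded smooth $\phi\colon\R^2\to\R$,
\begin{equation}
\label{4.2}
\int_Q\phi(\BU)\det\nabla\BU=0.
\end{equation}
Indeed, if $\BU\in C_c^\infty(Q,\R^2)$, the integrand is the Jacobian of the compactly supported map $\big(\int_0^{U_1}\phi(\xi,U_2)\,d\xi,\ U_2\big)$. The general case follows by density. Taking $\phi=1$ we obtain
\begin{equation}
\label{4.3}
\|\nabla\BU\|_Q^2\le m\left(\|\BU\|_Q^2+\|g\|_Q^2\right),
\end{equation}
so it remains to bound $\|\BU\|_Q$.\footnote{For the short shells of \cite{H21} one can stop here. If $\BU$ vanishes outside an interval of length at most $L$ on each vertical line, then $\|\BU\|_Q\le L\|\nabla\BU\|_Q$, and \eqref{4.3} finishes the proof when $mL^2\le1/2$.}

Let $s>\|g\|_Q$ and $\psi=\log(1+|\BU|^2/s^2)\in H_0^1(Q)$. By \eqref{4.1}, and \eqref{4.2} with $\phi(\BU)=(s^2+|\BU|^2)^{-1}$,
$$\int_Q|\nabla\psi|^2\le4\int_Q\frac{|\nabla\BU|^2}{s^2+|\BU|^2}\le4m\int_Q\frac{|\BU|^2+g^2}{s^2+|\BU|^2}\le8m.$$
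Now \eqref{2.5} gives $\|\BU\|_Q^2/s^2\le\int_Q\exp(\psi)\le C(m)$. Let $s\downarrow\|g\|_Q$.
\end{proof}

\begin{lemma}
\label{lem:4.2}
Let $0<h\le\delta$, let $T$ be a translate of $(0,\delta)^2$, and let $G\subset T$ be measurable with $|G|\ge\delta^2/2$. Every $\Bv\in H^1(T\times I_h,\R^3)$ with third component $w$ satisfies
\begin{equation}
\label{4.4}
\|\nabla_yw\|_{T\times I_h}\le C\left(\frac\delta h\|e(\Bv)\|_{T\times I_h}+\frac1\delta\|w\|_{G\times I_h}\right),
\end{equation}
with an absolute constant $C$.
\end{lemma}

\begin{proof}
First let $\delta=h=1$. The third component $\ell$ of $Wx+\bm b$ in \eqref{2.4} is an affine function of $y$ alone, because $W_{33}=0$. The set $\{|\ell|<|\nabla\ell|/12\}$ is empty or a strip of width $1/6$, so it meets $T$ in area at most $\sqrt2/6<1/4$. A part of $G$ of area at least $1/4$ therefore lies outside it, and $|\nabla\ell|\le24\|\ell\|_G$. Since $\|w-\ell\|_{H^1(T\times I_1)}\le C\|e(\Bv)\|_{T\times I_1}$, the triangle inequality gives \eqref{4.4}.

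In general, apply this case to $\tilde\Bv(x)=D\Bv(Dx)$, where $D=\operatorname{diag}(\delta,\delta,h)$. At corresponding points,
$$|e(\tilde\Bv)|=|De(\Bv)D|\le\delta^2|e(\Bv)|,\qquad\tilde w=hw,\qquad\nabla_y\tilde w=h\delta\,\nabla_yw.$$
Changing variables and dividing by $h\delta$ gives \eqref{4.4}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:3.1} and~\ref{th:3.2}]
\textbf{Ansatz-free lower bounds.} Given $\Bu\in V^h$, define
$$\Bv=(\nabla\Phi)^T\Bu=(\BU,w),\qquad\text{that is,}\qquad U_\alpha=\Bu\cdot\Phi_{,\alpha},\quad w=\Bu\cdot\Bn.$$
Then $\Bv\in H^1(\R^2\times I_h,\R^3)$, and $c|\BU|\le|\ut|\le C|\BU|$ by \eqref{2.3}. Derivatives of $\Bv$, including $e(\Bv)$, are taken in the flat variables $(y,t)$. The chain rule gives
$$v_{i,j}=\Phi_{,i}\cdot(\nabla\Bu)\Phi_{,j}+w\,\Bn\cdot\Phi_{,ij}+\ut\cdot\Phi_{,ij}.$$
Here $\Bn\cdot\Phi_{,i3}=0$, and $\Bn\cdot\Phi_{,\alpha\beta}=-\Bn_{,\alpha}\cdot\Phi_{,\beta}$ for $\alpha,\beta\in\{1,2\}$. Thus on $E\times I_h$,
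\begin{equation}
\label{4.5}
\nabla\Bv=(\nabla\Phi)^T(\nabla\Bu)\nabla\Phi-w\begin{bmatrix}B&0\\0&0\end{bmatrix}+O(|\BU|),
\qquad B_{\alpha\beta}=\Br_{,\alpha}\cdot(\mathcal S+t\mathcal S^2)\Br_{,\beta}.
\end{equation}
Taking symmetric parts, we get the same formula with $e(\Bv),e(\Bu)$ in place of $\nabla\Bv,\nabla\Bu$. By \eqref{2.1}, \eqref{2.2} and $|t\kappa_\alpha|\le1/2$, both eigenvalues of the symmetric matrix $B$ lie between $cd^2$ and $Cd^2$. Hence
\begin{equation}
\label{4.6}
cd^2\le|B|\le Cd^2,\qquad|B|^2\le\Lambda\det B,
\end{equation}
where $\Lambda\ge2$ depends only on the mid-surface parameters.

\medskip
\noindent\textit{Step 1: from the shell to a plate.} Let $\omega=\frac12(U_{1,2}-U_{2,1})$. The upper left $2\times2$ block of the symmetric part of \eqref{4.5} says that
\begin{equation}
\label{4.7}
\nabla_y\BU=P+R,\qquad P=\begin{bmatrix}0&\omega\\-\omega&0\end{bmatrix}-wB,\qquad|R|\le C(|e(\Bu)|+|\BU|).
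\end{equation}
By \eqref{4.6} and the symmetry of $B$,
$$|P|^2=2\omega^2+w^2|B|^2\le\Lambda(\omega^2+w^2\det B)=\Lambda\det P.$$
Also $\det P\le\det\nabla_y\BU+|P||R|+|R|^2$, so Young's inequality yields $|P|^2\le2\Lambda\det\nabla_y\BU+C|R|^2$. Therefore
$$|\nabla_y\BU|^2\le4\Lambda\det\nabla_y\BU+C\left(|\BU|^2+|e(\Bu)|^2\right).$$
This also holds a.e.\ outside $E\times I_h$, where every term vanishes. For almost every $t$ we have $\BU(\cdot,t)\in H_0^1(Q,\R^2)$, so Lemma~\ref{lem:4.1} applies with $g=|e(\Bu)|(\cdot,t)$. Squaring and integrating in $t$ bounds $\|\BU\|$ and $\|\nabla_y\BU\|$ by $C\|e(\Bu)\|$. Moreover, by \eqref{4.5}--\eqref{4.7},
$$cd^2|w|\le|P|\le|\nabla_y\BU|+|R|,\qquad|e(\Bv)|\le C\left(|e(\Bu)|+d^2|w|+|\BU|\right).$$
Altogether,
\begin{equation}
\label{4.8}
\|\BU\|+\|\nabla_y\BU\|+\|d^2w\|+\|e(\Bv)\|\le C\|e(\Bu)\|,
\end{equation}
which proves \eqref{3.2}. Since $w_{,3}=e(\Bv)_{33}$ and $U_{\alpha,3}=2e(\Bv)_{\alpha3}-w_{,\alpha}$, it also follows from \eqref{4.5} and \eqref{4.8} that
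\begin{equation}
\label{4.9}
\|\nabla\Bu\|\le C\left(\|\nabla_yw\|+\|e(\Bu)\|\right).
\end{equation}

\medskip
\noindent\textit{Step 2: the plate.} Tile $\R^2$ by squares $T$ of side $\delta\ge h$, and in each of them let
$$G=\{y\in T\ :\ d(y)^2\ge\delta^2/(2\pi N)\}.$$
The set $T\setminus G$ is covered by $N$ discs of total area $\delta^2/2$, so Lemma~\ref{lem:4.2} applies. On $G\times I_h$ we have $|w|\le2\pi N\delta^{-2}d^2|w|$. Squaring \eqref{4.4}, summing over the squares and using \eqref{4.8}, we find
\begin{equation}
\label{4.10}
\|\nabla_yw\|\le C\left(\frac\delta h\|e(\Bv)\|+\frac1{\delta^3}\|d^2w\|\right)\le C\left(\frac\delta h+\frac1{\delta^3}\right)\|e(\Bu)\|.
\end{equation}
With $\delta=h^{1/4}$, \eqref{4.9} and \eqref{4.10} give $\|\nabla\Bu\|\le Ch^{-3/4}\|e(\Bu)\|$. This is \eqref{3.1}.

\medskip
\noindent\textbf{The Ansatz.} Fix a nonzero smooth function $f$ with compact support in the disc $\{|y|<\operatorname{dist}(q_1,\partial E)\}$. Constants may now depend on $f$. With $\delta=h^{1/4}$, put
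\begin{equation}
\label{4.11}
w=f\left(\frac{y-q_1}{\delta}\right),\qquad\BU=-t\nabla_yw,\qquad\Bv=(\BU,w),\qquad\Bu=(\nabla\Phi)^{-T}\Bv\in V^h.
\end{equation}
The only nonzero block of $e(\Bv)$ is $-t\nabla_y^2w$. The support of $\Bv$ has volume at most $Ch\delta^2$, and $d\le\delta$ on it. By \eqref{4.5},
$$|e(\Bu)|\le C\left(h\delta^{-2}+\delta^2+h\delta^{-1}\right)\le C\delta^2,\qquad\text{so}\qquad\|e(\Bu)\|^2\le Ch\delta^6=Ch^{5/2}.$$
The third row of \eqref{4.5} gives $|\nabla_yw|\le C|\nabla\Bu|+Ch|\nabla_yw|$, with $C$ independent of $f$. As $\tilde h$ is small,
$$\|\nabla\Bu\|^2\ge c\|\nabla_yw\|^2=ch\|\nabla f\|_{\R^2}^2.$$
These two bounds show that \eqref{3.1} is sharp.

For Theorem~\ref{th:3.2}, take instead $\Bu=f(y-q_1)(\Bt_1+\Bt_2)$. Its gradient is bounded, so $\|e(\Bu)\|^2\le Ch$. On the other hand, $u_\theta=u_z=(1+\Bt_1\cdot\Bt_2)f(y-q_1)$, and $1+\Bt_1\cdot\Bt_2\ge c$ by \eqref{2.1}. Hence $\|u_\theta\|^2=\|u_z\|^2\ge ch$.
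\end{proof}

\begin{remark}
\label{rem:4.3}
The mixed growth rates considered in \cite{H21} are covered as well. Replace $d^2$ in \eqref{2.2} by $\sigma=\min_i|y-q_i|^{p_i}$, and let $p=\max_ip_i$. Step~1 holds with $\sigma$ in place of $d^2$. For $\delta\le1$ we have $\sigma\ge c\delta^p$ on the sets $G$ of Step~2, so $\delta^{-3}$ becomes $\delta^{-p-1}$ in \eqref{4.10}. The choice $\delta=h^{1/(p+2)}$ gives the constant $Ch^{-(2p+2)/(p+2)}$ in \eqref{3.1}, with $C$ depending also on $p$. The field \eqref{4.11}, with this $\delta$ and centered at a point where $p_i=p$, has $|e(\Bu)|\le C\delta^p$ and shows that the exponent is optimal.
\end{remark}

\section{Remarks on localization}
\label{sec:5}

Under assumptions on the trivial branch and on the size of the buckling load, the buckling modes studied in \cite[Section~5]{H21} are nearly optimal in \eqref{3.1}. This means that
\begin{equation}
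\label{5.1}
\|e(\Bu)\|\le\mu h^{3/4}\|\nabla\Bu\|
\end{equation}
with $\mu$ independent of $h$. The estimates above show that all such fields concentrate at the flat points on the scale $h^{1/4}$.

\begin{theorem}
\label{th:5.1}
Let $\mu>0$, and let $h<\tilde h$ be sufficiently small in terms of $\mu$ and the mid-surface parameters. If $\Bu\in V^h$ satisfies \eqref{5.1}, then
\begin{equation}
\label{5.2}
\|\Bu\|_{\{d\ge\rho h^{1/4}\}\times I_h}\le\frac{C\mu^2}{\rho^2}\|\Bu\|\qquad\text{for every }\rho>0.
\end{equation}
\end{theorem}

\begin{proof}
Repeat Step~2 with $G=T$. Together with \eqref{4.8} and \eqref{4.9}, this gives
$$\|\nabla\Bu\|\le C_*\left(\frac\delta h\|e(\Bu)\|+\frac1\delta\|\Bu\|\right)\qquad\text{for all }\delta\ge h,$$
where $C_*$ depends only on the mid-surface parameters. Choose $\delta=h^{1/4}/(2C_*\mu)$, which exceeds $h$ when $h$ is small. By \eqref{5.1}, the first term on the right is at most $\frac12\|\nabla\Bu\|$, so $\|\nabla\Bu\|\le C\mu h^{-1/4}\|\Bu\|$. Now \eqref{3.2} and \eqref{5.1} yield
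$$\|d^2\Bu\|\le C\|e(\Bu)\|\le C\mu^2h^{1/2}\|\Bu\|,$$
and \eqref{5.2} follows.
\end{proof}

Thus the fraction of the $L^2$ norm carried by $\{d<\rho h^{1/4}\}$ tends to one as $\rho\to\infty$, uniformly for small $h$. Theorem~5.4 of \cite{H21} is worded with one fixed $\rho$ and the limit $h\to0$, although its proof uses radii with $\rho\to\infty$. We do not claim the version with fixed $\rho$, and it cannot follow from \eqref{5.1} alone. Indeed, take $w=\chi(y)\exp(-|y-q_1|^2/\delta^2)$ in \eqref{4.11}, where $\chi\in C_c^\infty(E)$ equals one near $q_1$. By \eqref{4.5} we still have $\|e(\Bu)\|^2\le Ch^{5/2}$ and $\|\nabla\Bu\|^2\ge ch$. Yet for each fixed $\rho$, a positive fraction of the norm remains in $\{d\ge\rho h^{1/4}\}$ as $h\to0$.

\end{document}
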